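# Analysis of the Rigorous Coupled Wave Approach and the Locally Periodic Approximation for Gratings of Arbitrary Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error estimates for the Rigorous Coupled Wave Approach (RCWA) for Maxwell's equations that hold at every frequency, uniformly over gratings of every period. The materials may be lossless, and neither a non-trapping condition nor unique solvability is assumed. The error is that of the outgoing field, in mean square over the incident plane waves. We show that a fixed number of Fourier modes per unit area gives a prescribed accuracy for all gratings of bounded height, contrast and geometric complexity. We then show that scattering by such a layer is local in the same mean sense. This justifies the locally periodic approximation used in metasurface design, whenever neighboring cells are similar on average. The main tool is a uniform bound on the number of nearly trapped modes per unit area, obtained by analytic continuation in the Bloch vector. At a fixed frequency our rates are logarithmic for one direction of periodicity and doubly logarithmic for two. After averaging over a frequency band they are algebraic.

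**Keywords:** RCWA · metasurface · locally periodic approximation · trapping · variational methods.

## 1 Introduction

This paper concerns the accuracy of the Rigorous Coupled Wave Approach (RCWA) on structures that are many wavelengths wide. The method keeps finitely many Fourier modes in the directions of periodicity, cuts the structure into horizontal slices, and solves the resulting ordinary differential equations exactly in each slice. It is applied to wide structures in two ways. The whole structure may be treated as one supercell. Alternatively, each cell is treated as if it were repeated periodically, and the fields from these small problems are placed side by side. This is the *locally periodic approximation* (LPA), the standard model in metasurface design [21].

The RCWA goes back to Moharam and Gaylord [18], and the factorization rules now in use were formulated by Li [15,16]. Hench and Strakoš [12] raised the question of its convergence. Civiletti, Lakhtakia and Monk [2] identified the method as a Galerkin scheme and proved convergence for $s$-polarized light under non-trapping conditions. They treated $p$-polarized light in [3], and Rathsfeld [23] analyzed the scattering matrix algorithm in two dimensions. These results concern a grating of fixed period. For the LPA, Pérez-Arancibia, Pestourie and Johnson [20] obtained an adiabatic theorem for a surface impedance model. The coupling to guided modes, which the LPA omits, is studied perturbatively in [8]. We know of no earlier proof of the LPA for lossless dielectric structures governed by Maxwell's equations.

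The obstacle in both problems is trapping. A lossless layer carries guided waves over arbitrarily long distances and can have arbitrarily narrow resonances, so no stability constant is available. Our contribution is to do without one, by counting the modes on which the problem is unstable. With $d$ the number of directions of periodicity, the count is governed by

$$
\Phi(\delta)=\begin{cases}(\log 1/\delta)^{-\gamma_0},& d=1,\\ (\log\log 1/\delta)^{-1},& d=2,\end{cases}\tag{1}
$$

where $\gamma_0>0$. We obtain the following bounds on the mean square error, at every frequency and with constants independent of the period.

- For period $L$, truncation order $M$ and slice thickness $h$, the error of the RCWA is at most $C\Phi(h+L/M)$ (Theorem 4).
- If neighboring cells differ on average by at most $\delta$ in $L^1$, the error of the LPA is at most $C\Phi(\delta)$ (Theorem 6).
- Any structure can be simulated to a given accuracy on independent tiles of fixed size, at a cost proportional to its area (Corollary 1).

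After integration over a band of frequencies, $\Phi(\delta)$ improves to a power of $\delta$.

Several ideas are borrowed. Continuation in the Bloch vector is due to Thomas [25], and was used for open periodic structures by Filonov and Klopp [7]. Logarithmic bounds for densities of states were proved by Craig and Simon [5] and by Bourgain and Klein [1]. Splitting a perturbation into parts of small norm and small rank is familiar from Toeplitz theory [26]. That trapping has a weak effect at most frequencies was shown for bounded scatterers in [14]. Our new step is to move the light cone through Fourier space in small increments, showing that nearly trapped modes must almost vanish on the region it sweeps out.

Section 2 formulates the problem. In Section 3 we derive an observability inequality, which takes the place of the Rellich identity in [2]. Section 4 gives an *a-priori* estimate for an auxiliary problem, and Section 5 counts the nearly trapped modes. The main results are proved in Section 6 for the RCWA and in Section 7 for the LPA.

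## 2 Radiation Condition and Variational Formulation

We take the time dependence $\exp(-i\omega t)$ and relative permeability one, and denote the free-space wavenumber by $\kappa>0$. Points are written $(x,z)\in\mathbb R^d\times\mathbb R$. The case $d=2$ describes crossed gratings. For $d=1$ all fields are independent of $x_2$, and both $s$- and $p$-polarization are included. The electric field solves $\operatorname{curl}\operatorname{curl}E=\kappa^2\varepsilon E$.

Fix $H>1$, $\Lambda\ge1$ and $\varepsilon^\pm\in[1/\Lambda,\Lambda]$, and put $\Omega=\mathbb R^d\times(-H,H)$. A measurable function $\varepsilon$ is *admissible* if $\varepsilon=\varepsilon^\pm$ for $\pm z>H-\frac12$ and

$$
\Im\varepsilon\ge0,\qquad \Re(\lambda\varepsilon)\ge1/\Lambda,\qquad|\varepsilon|\le\Lambda,\qquad\text{where }\lambda=1-i\Lambda. \tag{2}
$$

The class $\mathcal E$ consists of the admissible $\varepsilon$ with two further properties. First, $\varepsilon=\varepsilon^\pm$ for $\pm z>H-1$. Second, in each unit ball, $\varepsilon$ is locally Lipschitz with $|\nabla\varepsilon|\le\Lambda$ outside at most $\Lambda$ interfaces. Each interface is the graph of a $\Lambda$-Lipschitz function on $\mathbb R^d$ in its own orthogonal coordinates. The interfaces may cross or touch. Thus pillars, holes and multilayers made of lossless dielectrics or absorbing metals are allowed.

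Throughout, $C,c,\gamma,\delta_0$ are positive constants that depend only on $\kappa,H,\Lambda,\varepsilon^\pm$ and may change from line to line. **They never depend on the period.** They can be chosen locally uniformly in $\kappa$. We write $\|f\|_{\rm u}$ for the supremum of $\int|f|$ over unit balls.

Let $\Xi$ consist of two copies of $\mathbb R^d$, one for each face $z=\pm H$, with $k=\kappa\sqrt{\varepsilon^\pm}$ on the respective copy. The ball $\{|\xi|<K\}$ in both copies is denoted by $\mathbb B_K$. The unitary Fourier transform identifies $\mathcal H=L^2(\Xi;\mathbb C^2)$ with $L^2(\mathbb R^d;\mathbb C^4)$. For $E\in X=H(\operatorname{curl};\Omega)$, let $\hat E_T$ be the transform of its tangential traces on the two faces. The trace theorem [19] gives

$$
\int_\Xi(1+|\xi|)^{-1}\big(|\hat E_T|^2+|\xi^\perp\!\cdot\hat E_T|^2\big)\,d\xi\le C\|E\|_X^2,\qquad \xi^\perp=(-\xi_2,\xi_1), \tag{3}
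$$

where $\xi_2=0$ if $d=1$. Let $\beta=\sqrt{k^2-|\xi|^2}$ be positive or positive imaginary, and define

$$
Y(\xi)=\frac{k^2I-\xi^\perp(\xi^\perp)^{\mathsf T}}{\kappa\beta}.
$$

Its eigenvalues are $\beta/\kappa$ in the $s$ direction $\xi^\perp$ and $k^2/(\kappa\beta)$ in the $p$ direction $\xi$. With $\nu$ the outward normal, an outgoing or evanescent wave satisfies $\nu\times\operatorname{curl}E=-i\kappa YE_T$. This leads to the form

$$
b(E,F)=(\operatorname{curl}E,\operatorname{curl}F)-\kappa^2(\varepsilon E,F)-i\kappa\langle Y\hat E_T,\hat F_T\rangle .
$$

Here $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the inner products of $L^2(\Omega)^3$ and $\mathcal H$.

Suppose $\varepsilon$ is periodic with respect to a lattice in $\mathbb R^d$. For each Bloch vector $\alpha$ in the Brillouin zone $\mathcal Z$, we use the same form on quasi-periodic fields, with sums over the diffraction orders in place of integrals in $\xi$. An incident wave is described by amplitudes $g$ on the propagating orders $|\xi|<k$. Its tangential field is $Y^{-1/2}g$, so its power is proportional to $\|g\|^2$. We seek $E$ such that

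$$
b(E,F)=-2i\kappa\langle Y^{1/2}g,\hat F_T\rangle\qquad\text{for all }F. \tag{4}
$$

The scattering matrix is defined by $S_\varepsilon(\alpha)g=Y^{1/2}\hat E_T-g$ on the propagating orders. Lemma 3 shows that it is a well-defined contraction for almost every $\alpha$, even where $E$ is not unique. These matrices are the fibers of an operator $S_\varepsilon$ on $\mathcal H$, which is zero on evanescent modes.

An operator $T$ commuting with the lattice translations is called periodic. In terms of its fibers $T(\alpha)$, we set

$$
\operatorname{rk}T=\int_{\mathcal Z}\operatorname{rank}T(\alpha)\frac{d\alpha}{(2\pi)^d},\qquad \|T\|_*^2=\int_{\mathcal Z}\|T(\alpha)\|_{HS}^2\frac{d\alpha}{(2\pi)^d},
$$

$$
n(T,\delta)=\int_{\mathcal Z}\#\{\text{singular values of }T(\alpha)\text{ that are}\le\delta\}\frac{d\alpha}{(2\pi)^d}.
$$

These are quantities per unit area. They are invariant under conjugation by the modulation $U_p=e^{ip\cdot x}$, $p\in\mathbb R^d$, which only shifts $\alpha$. For $A\subset\Xi$ we have $\operatorname{rk}1_A=2(2\pi)^{-d}|A|$. Moreover $\|T\|_*^2\le\|T\|^2\operatorname{rk}T$, and the min–max principle gives

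$$
n(T+T',\delta)\ge n(T,\delta)-\operatorname{rk}T',\qquad n(T+T',\delta+\|T'\|)\ge n(T,\delta). \tag{5}
$$

If the range of a bounded operator $T$ has frequencies in a fixed ball, then $T$ has a kernel with

$$
\int|T(x,y)|^2dy\le C\|T\|^2\qquad\text{for every }x. \tag{6}
$$

If $T$ is also periodic, $\|T\|_*^2$ is the mean of this integral over $x$.

In particular, $u_\varepsilon(x,\xi)=\int S_\varepsilon(x,y)e^{i\xi\cdot y}dy$ is the outgoing field at $x$ produced by plane waves with horizontal wave vector $\xi$. It is a $4\times4$ matrix, accounting for both faces and both polarizations. For a set $Q\subset\mathbb R^d$ with indicator $\chi$, Plancherel's theorem gives

$$
\int_Q\int_{\mathbb R^d}|u_\varepsilon-u_{\tilde\varepsilon}|^2\,d\xi\,dx=(2\pi)^d\|\chi(S_\varepsilon-S_{\tilde\varepsilon})\|_{HS}^2, \tag{7}
$$

even if the two lattices differ. This is our measure of error. Likewise, $(2\pi)^d\|S-S'\|_*^2$ is the sum of the squared errors in all diffraction amplitudes, integrated over the incident plane waves.

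## 3 An Observability Inequality

By the Arzelà–Ascoli theorem, applied first to the interfaces and then to $\varepsilon$ away from them, each sequence in $\mathcal E$ has an almost everywhere convergent subsequence. The limit has the same piecewise Lipschitz structure on each ball of a countable cover.

**Lemma 1.** *Let $\varepsilon$ be such a limit. If $V\in H_{\rm loc}(\operatorname{curl})$ solves $\operatorname{curl}\operatorname{curl}V=\kappa^2\varepsilon V$ in $\mathbb R^{d+1}$ and vanishes for $z>H+1$, then $V=0$.*

*Proof.* Where $\varepsilon$ is Lipschitz, $W=\operatorname{curl}V$ belongs to $H^2_{\rm loc}$ and satisfies

$$
-\Delta W=\kappa^2\varepsilon W+\varepsilon^{-1}\nabla\varepsilon\times\operatorname{curl}W .
$$

An $H^2_{\rm loc}$ solution of $|\Delta W|\le C(|W|+|\nabla W|)$ on a connected open set is zero if it vanishes on an open subset [4, Lemma 8.5]. Let $O$ be the largest open set on which $V=0$. It follows that $\partial O$ lies locally in the union of the interfaces.

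Suppose a ball of the cover meets $\partial O$. Treating the interfaces one at a time, we pass to a smaller ball that still meets $\partial O$, such that each interface either misses the ball or contains its intersection with $\partial O$. Let $\Sigma$ be an interface of the second kind. Take a small neighborhood $N$ of a point of $\partial O$, which $\Sigma$ divides into two Lipschitz domains.

Each half lies in $O$ or is disjoint from $\overline O$. Since $N$ meets $\partial O$, there is one half of each kind. Hence $\partial O\cap N=\Sigma\cap N$. Every other remaining interface contains this set, so by invariance of domain it coincides with $\Sigma$ after $N$ is shrunk.

Thus $\varepsilon$ is Lipschitz in the half outside $O$, and we extend it across $\Sigma$ by reflection. Since $V$ vanishes in the other half, it solves the equation in $N$ with the extended coefficient. So $V=0$ in $N$, a contradiction. Therefore $\partial O$ is empty. ∎

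**Lemma 2.** *For all $\varepsilon\in\mathcal E$ and $U\in H(\operatorname{curl};\mathbb R^{d+1})$,*

$$
\|U\|_{H(\operatorname{curl})}\le C\big(\|\operatorname{curl}\operatorname{curl}U-\kappa^2\varepsilon U\|_{H(\operatorname{curl})'}+\|U\|_{L^2(|z|>H+1)}\big).
$$

*Proof.* Let $f=\operatorname{curl}\operatorname{curl}U-\kappa^2\varepsilon U$. By (2) and the Lax–Milgram lemma, we can solve $\operatorname{curl}\operatorname{curl}W+\lambda\varepsilon W=f$ with $\|W\|_{H(\operatorname{curl})}\le C\|f\|$. Then $V=U-W$ satisfies

$$
\operatorname{curl}\operatorname{curl}V=\kappa^2\varepsilon V+(\kappa^2+\lambda)\varepsilon W. \tag{8}
$$

In $L^2$ norms this gives $\|\operatorname{curl}V\|\le C(\|V\|+\|W\|)$. It therefore suffices to show that (8) implies $\|V\|\le C(\|W\|+\|V\|_{L^2(|z|>H+1)})$.

Otherwise there are $\varepsilon_n,V_n,W_n$ satisfying (8) with $\|V_n\|=1$ and $\|W_n\|+\|V_n\|_{L^2(|z|>H+1)}\le1/n$. The functions

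$$
\rho_n=|V_n|^2+|\operatorname{curl}V_n|^2+n^2|W_n|^2+n^21_{|z|>H+1}|V_n|^2
$$

have bounded integrals. For $j\in\mathbb Z^d$ put $\Omega_j=(j+[0,1)^d)\times(-H-1,H+1)$. Summing over $j$ shows that, for each $n\ge2$, some $j$ satisfies

$$
0<\int e^{-|x-j|}\rho_n\le C\|V_n\|^2_{L^2(\Omega_j)}.
$$

Translate so that $j=0$, and rescale so that $\|V_n\|_{L^2(\Omega_0)}=1$.

Now $V_n$ is bounded in $H_{\rm loc}(\operatorname{curl})$. Also $W_n\to0$ in $L^2_{\rm loc}$, and $V_n\to0$ locally in $|z|>H+1$. Along a subsequence, $\varepsilon_n$ converges almost everywhere and $V_n$ converges weakly. The weak limit is zero by Lemma 1.

By (8), $\operatorname{div}(\varepsilon_nV_n)\to0$ in $H^{-1}_{\rm loc}$. The div–curl lemma [24] states that the product of two weakly null $L^2$ sequences, one with divergence and the other with curl compact in $H^{-1}_{\rm loc}$, tends to zero in distributions. Hence $\varepsilon_n|V_n|^2\to0$ in distributions. By (2), $V_n\to0$ in $L^2_{\rm loc}$, contradicting the normalization. ∎

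## 4 An *a-priori* Estimate

We now replace the radiation condition by an absorbing condition on a bounded measurable set $P\subset\Xi$ of modes, called the *ports*. Put $\Gamma_PE=1_P\hat E_T$, and let $B_P:X\to X'$ be the operator of the form

$$
b_P(E,F)=(\operatorname{curl}E,\operatorname{curl}F)-\kappa^2(\varepsilon E,F)-i\kappa\big\langle(1_P+Y1_{\Xi\setminus P})\hat E_T,\hat F_T\big\rangle .
$$

If $P$ contains all propagating modes, then

$$
\Im b_P(E,E)\le-\kappa\|\Gamma_PE\|^2. \tag{9}
$$

**Theorem 1.** *There is a constant $K\ge\max(1,2\kappa\sqrt{\varepsilon^+},2\kappa\sqrt{\varepsilon^-})$ such that, for all $\varepsilon\in\mathcal E$ and $\mathbb B_K\subset P\subset\mathbb B_{5K}$, the operator $B_P$ is invertible and $\|B_P^{-1}\|\le C$.*

*Proof.* The form is bounded by (3). We extend $E\in X$ to a field $U$ on $\mathbb R^{d+1}$, mode by mode.

For $\xi\in P$, use $\hat E_T$ times a fixed cutoff in $z$ that vanishes for $|z|\ge H+1$, with zero vertical component. This part has $H(\operatorname{curl})$ norm at most $C_K\|\Gamma_PE\|$.

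For $\xi\notin P$, use the decaying Maxwell solution. Its tangential part is $\hat E_Te^{-|\beta|(|z|-H)}$, and its vertical part is $\pm i|\beta|^{-1}\xi\cdot\hat E_Te^{-|\beta|(|z|-H)}$. Since $|\beta|\ge|\xi|/2\ge K/2$, (3) shows that this part belongs to $H(\operatorname{curl})$, and that

$$
\|U\|_{L^2(|z|>H+1)}\le Ce^{-K/2}\|E\|_X
$$

with $C$ independent of $K$.

On integration by parts, the exterior Maxwell solution produces exactly the $Y$ term of $b_P$. Lemma 2 therefore gives

$$
\|E\|_X\le C\|B_PE\|+C_K\|\Gamma_PE\|+Ce^{-K/2}\|E\|_X .
$$

Fix $K$ so that the last term can be absorbed. By (9), $\kappa\|\Gamma_PE\|^2\le\|B_PE\|\,\|E\|_X$, so $\|E\|_X\le C\|B_PE\|$. Since $b_P(F,E)=b_{-P}(\bar E,\bar F)$, the adjoint obeys the same estimate. ∎

Define the scattering operator of the auxiliary problem by

$$
R_P=-1_P-2i\kappa\,\Gamma_PB_P^{-1}\Gamma_P^*.
$$

If $B_PE=-2i\kappa\Gamma_P^*\phi$ with $\phi\in L^2(P)$, then $R_P\phi=\Gamma_PE-\phi$. By (9), $\|\Gamma_PE\|^2\le2\Re\langle\phi,\Gamma_PE\rangle$, so $R_P$ is a contraction. The difference $B_P-B_{\tilde P}$ involves only modes in $P\triangle\tilde P$. Hence, for periodic $\varepsilon$,

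$$
\operatorname{rk}(R_P-R_{\tilde P})+\operatorname{rk}\big(\Gamma_PB_P^{-1}-\Gamma_{\tilde P}B_{\tilde P}^{-1}\big)\le C|P\triangle\tilde P|. \tag{10}
$$

From now on $P=\mathbb B_{3K}$, and we write $B,\Gamma,R$ without subscripts. The fibers of $L^2(P)$ have finite dimension $N(\alpha)$, and $\operatorname{rk}1_P\le C$.

Let $\Pi$ be the projection onto the propagating modes, and introduce the multipliers

$$
r=(I-Y)(I+Y)^{-1},\qquad q=2\Pi Y^{1/2}(I+Y)^{-1}.
$$

They commute, $r$ is normal, and $r^*r+q^2=I$. For a periodic contraction $R$ on $L^2(P)$, put

$$
G=I-Rr,\qquad S[R]\,g=q\psi-rg,\quad\text{where } G\psi=Rqg, \tag{11}
$$

for $g=\Pi g$.

**Lemma 3.** *For every periodic contraction $R$, (11) defines a contraction $S[R]$ on almost every fiber. For periodic $\varepsilon\in\mathcal E$ and $R=R_P$, problem (4) is solvable for almost every $\alpha$, and $S_\varepsilon=S[R]$.*

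*Proof.* If $G\psi=0$, then $\|r\psi\|=\|\psi\|$, so $q\psi=0$. If $G^*\psi=0$, then similarly $qR^*\psi=0$. Hence $G\psi=Rqg$ is solvable, and $q\psi$ is unique. With $\phi=r\psi+qg$ we have $\psi=R\phi$ and

$$
\|\phi\|^2+\|S[R]g\|^2=\|\psi\|^2+\|g\|^2 .
$$

Thus $S[R]$ is a contraction.

Discard the null set of $\alpha$ for which some order has $\beta=0$. Problem (4) reads

$$
BE=-2i\kappa\Gamma^*\phi,\qquad \phi=Y^{1/2}g+\tfrac12(I-Y)\Gamma E .
$$

With $\psi=\Gamma E-\phi$, these equations are equivalent to $\psi=R\phi$ and $\phi=r\psi+qg$. Finally, $\Pi Y^{1/2}(\phi+\psi)-g=q\psi-rg$. ∎

For $0<\sigma<1$ we introduce a damped problem, with $G_\sigma=I-(1-\sigma)Rr$ and $S^\sigma=S[(1-\sigma)R]$. Note that $\|G_\sigma^{-1}\|\le1/\sigma$. For two contractions $R$ and $\tilde R$, whatever their lattices, the resolvent identity gives

$$
\tilde S^\sigma-S^\sigma=(1-\sigma)\,q\,\tilde G_\sigma^{-1}(\tilde R-R)\big(I-(1-\sigma)rR\big)^{-1}q. \tag{12}
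$$

The effect of damping is controlled by the small singular values of $G$.

**Lemma 4.** *For every periodic contraction $R$ and all $\sigma,\mu\in(0,1)$,*

$$
\|S[R]-S^\sigma\|_*^2\le4\,n(G,\mu)+C\sigma\mu^{-2}.
$$

*Proof.* Suppose $G(\alpha)$ has $\nu$ singular values at most $\mu$. For $g$ in a subspace of codimension at most $\nu$, the equation $G\psi=Rqg$ has a solution with $\|\psi\|\le\|g\|/\mu$.

Let $G_\sigma\psi_\sigma=(1-\sigma)Rqg$ and $v=\psi-\psi_\sigma$. Then $G_\sigma v=\sigma\psi$, so $\|v\|\le\|\psi\|$. Since $\|G_\sigma v\|\ge\|v\|-\|rv\|$,

$$
\|(S[R]-S^\sigma)g\|^2=\|qv\|^2=\|v\|^2-\|rv\|^2\le2\|v\|\,\|G_\sigma v\|\le2\sigma\mu^{-2}\|g\|^2 .
$$

On the complementary subspace we use $\|S[R]-S^\sigma\|\le2$. Summing over an orthonormal basis and integrating in $\alpha$ completes the proof. ∎

## 5 The Density of Nearly Trapped Modes

In this section $\varepsilon\in\mathcal E$ is periodic, with an arbitrary lattice.

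**Theorem 2.** *There is $\gamma_0>0$, depending only on $\kappa,H,\Lambda,\varepsilon^\pm$, such that $n(G,\delta)\le C\Phi(\delta)$ for $0<\delta\le\delta_0$.*

To prepare the proof, we shift the Bloch vector while keeping the ports fixed. For $\zeta\in\mathbb C^d$, let $B(\zeta)$ be the operator of the form

$$
\int_\Omega(\operatorname{curl}E+i\zeta\times E)\cdot(\operatorname{curl}\bar F-i\zeta\times\bar F)-\kappa^2(\varepsilon E,F)-i\kappa\big\langle(1_P+Y(\cdot+\zeta)1_{\Xi\setminus P})\hat E_T,\hat F_T\big\rangle .
$$

For real $p$ with $|p|\le2K$ we have $B(p)=U_p^*B_{P+p}U_p$, and Theorem 1 applies to $P+p$. In a fixed complex neighborhood of these points, $B(\zeta)$ is holomorphic and bounded, by (3). By a Neumann series, there is $a_0>0$ such that $B(\zeta)^{-1}$ and

$$
R(\zeta)=-1_P-2i\kappa\Gamma B(\zeta)^{-1}\Gamma^*
$$

are holomorphic and uniformly bounded within distance $3a_0$ of these points. For real $p$, the operator $R(p)=U_p^*R_{P+p}U_p$ is a contraction.

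For a set $A\subset\Xi$ of absorbed modes, define

$$
G_A(p)=I-R(p)\,r(\cdot+p)\,1_{P\setminus A},\qquad n_A(p,\delta)=n(G_A(p),\delta).
$$

Thus $G=G_\emptyset(0)$. On $\mathcal H$, the operator $G_A(p)$ is conjugate by $U_p$ to $I-R_{P+p}\,r\,1_{\Xi\setminus(A+p)}$. By (5) and (10), for $\delta<1$ and $|p|,|p+t|\le 2K$,

$$
n_A(p+t,\delta)\ge n_A(p,\delta)-C\big(|t|+|A\triangle(A+t)|\big). \tag{13}
$$

Let $0<a\le a_0$ and $0<\eta\le a/4$, where $a_0$ is decreased as needed. Put

$$
D_p=\{\xi:|\xi+p|<k+2\eta\}.
$$

The first lemma says that the modes in the light cone may be absorbed at little cost.

**Lemma 5.** *If $|p|\le2K$ and $\delta\le\eta^2$, then $n_{A\cup D_p}(p,\delta^{1/4})\ge n_A(p,\delta)-C\eta$.*

*Proof.* Suppose $\|G_A(p)\psi\|\le\delta\|\psi\|$. Since $R(p)$ is a contraction,

$$
\|r(\cdot+p)1_{P\setminus A}\psi\|\ge(1-\delta)\|\psi\|,\qquad\text{so}\qquad\|q(\cdot+p)1_{P\setminus A}\psi\|^2\le2\delta\|\psi\|^2 .
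$$

On $A'=\{|\xi+p|\le k-\eta\}$ we have $q(\cdot+p)^2\ge c\eta^{1/2}$. Therefore

$$
\|G_{A\cup A'}(p)\psi\|\le(\delta+C\delta^{1/2}\eta^{-1/4})\|\psi\|\le\delta^{1/4}\|\psi\|.
$$

Since $|D_p\setminus A'|\le C\eta$, the claim follows from (5). ∎

The second lemma moves the light cone by a distance $a$, which may be much larger than $\eta$. The loss is much smaller than the loss of order $a$ allowed by (13).

**Lemma 6.** *Let $|p|\le3K/2$, and let $A$ be a union of at most $J$ sets $D_{\tilde p}$, one of which is $D_p$. If $e\in\mathbb R^d$ is a unit vector and $\mu=\delta^{\eta^3}\le1/2$, then*

$$
n_A(p+ae,\mu)\ge n_A(p,\delta)-C\big(J\eta+(d-1)a^3\big).
$$

*Proof.* **Removal of exceptional modes.** For $\xi\in P$ put

$$
s=e\cdot(\xi+p),\qquad\varrho=k^2-|\xi+p|^2+s^2 .
$$

Then $\beta(\xi+p+\zeta e)^2=\varrho-(s+\zeta)^2$ for $\zeta\in\mathbb C$. Define

$$
A_*=A\cup\big\{\big||\xi+p+ae|-k\big|<2\eta\big\}\cup\big\{|s|<2a,\ |\varrho|<4a^2\big\}.
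$$

For $d=1$ the last set is empty, because $\varrho=k^2$. For $d=2$ its measure is at most $Ca^3$. Thus

$$
|A_*\setminus A|\le C\big(\eta+(d-1)a^3\big).
$$

**Continuation.** Consider the simply connected domain

$$
\mathcal D=\{|\zeta|<2a,\ \Im\zeta>0\}\cup\{|\zeta-a|<\eta\},
$$

and fix $\xi\in P\setminus A_*$. The zeros of $\beta^2$ are $\zeta=-s\pm\sqrt\varrho$. Nonreal zeros have modulus at least $2a$. Real zeros lie at distance at least $2\eta$ from both $0$ and $a$. So $\beta$ continues holomorphically from the interval $(-\eta,\eta)$ to $\mathcal D$.

We claim that the continuation takes the physical value at $\zeta=a$. Two zeros in $(0,a)$ would force $|s|<a$ and $0\le\varrho<a^2$, which is excluded. If there is no zero in $(0,a)$, then $\beta$ stays positive imaginary along that interval. If there is one, it is the smaller zero, since $\beta^2<0$ at $\zeta=0$. Passing above it changes $\arg\beta$ from $\pi/2$ to $0$. This proves the claim.

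Direct inversion gives

$$
(I+Y)^{-1}=\frac{\kappa\beta}{k^2+\kappa\beta}\,I+\frac{\kappa\,\xi^\perp(\xi^\perp)^{\mathsf T}}{(k^2+\kappa\beta)(\kappa+\beta)},
$$

and this identity persists for complex arguments. On $\mathcal D$, the function $\beta$ is bounded and $\Re\beta^2\le Ca$. For small $a_0$ the denominators are therefore bounded away from zero. Since $r=2(I+Y)^{-1}-I$, the family

$$
T(\zeta)=I-R(p+\zeta e)\,r(\cdot+p+\zeta e)\,1_{P\setminus A_*}
$$

is holomorphic on $\mathcal D$, with $\|T(\zeta)\|\le C_1$ for a constant $C_1\ge1$. It equals $G_{A_*}(p+\zeta e)$ for $\zeta\in(-\eta,\eta)$ and for $\zeta=a$.

**Propagation of smallness.** Let $\mathfrak h$ be the harmonic measure of $\mathcal D$ seen from $a$, and put $\theta=\mathfrak h((-\eta,\eta))$. In the half-disc, the harmonic measure of this interval is at least $c\eta\,\Im\zeta/a^2$ for $|\zeta-a|\le a/4$. Comparison, followed by the mean value property on $|\zeta-a|=\eta/2$, gives $\theta\ge c(\eta/a)^2\ge c\eta^2$.

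Fix $\alpha$. Let $\nu_0$ be the number of singular values of $T(a)(\alpha)$ that are at most $\mu$. Let the columns of $V$ and $W$ be the right and left singular vectors belonging to the other $N(\alpha)-\nu_0$ singular values. The function

$$
f(\zeta)=\det\big(C_1^{-1}W^*T(\zeta)(\alpha)V\big)
$$

is holomorphic, and satisfies $|f|\le1$ and $|f(a)|\ge(\mu/C_1)^{N(\alpha)}$.

For $t\in(-\eta,\eta)$, let $\nu(t)$ be the number of singular values of $T(t)(\alpha)$ that are at most $\delta$. The corresponding singular subspace meets the range of $V$ in dimension at least $\nu(t)-\nu_0$. Hence $|f(t)|\le\delta^{\nu(t)-\nu_0}$. Since $\log|f|$ is subharmonic and nonpositive [22],

$$
N(\alpha)\log\frac{C_1}{\mu}\ge\log\frac1\delta\int_{-\eta}^{\eta}\big(\nu(t)-\nu_0\big)\,d\mathfrak h(t).
$$

Integrating in $\alpha$, we obtain

$$
\inf_{|t|<\eta}n_{A_*}(p+te,\delta)-n_{A_*}(p+ae,\mu)\le\frac{C\log(1/\mu)}{\theta\log(1/\delta)}\le C\eta .
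$$

Replace $A_*$ by $A$ using (5). Then apply (13), noting that $|A\triangle(A+te)|\le CJ\eta$. ∎

*Proof of Theorem 2.* Choose a path $p_0=0,p_1,\dots,p_J=0$ in $|p|\le3K/2$, with steps of length $a$, such that the sets $D_{p_j}$ cover $\mathbb B_K$. A raster path with line spacing comparable to the smaller value of $k$ has bounded length, so we may take $J\le C/a$ independently of $\eta$. Put $A_j=D_{p_0}\cup\dots\cup D_{p_j}$.

Assume that

$$
\delta^{\eta^{4J+1}}\le\eta^2. \tag{14}
$$

Apply Lemma 5 at $p_0$, and then Lemmas 6 and 5 at each step. The threshold grows from $\delta$ to $\delta^{\eta^{3J}4^{-J-1}}$, which is at most $\eta^2$ by (14). Thus the hypotheses of both lemmas hold throughout, and

$$
n(G,\delta)\le n_{A_J}(0,\eta^2)+C\big(J^2\eta+(d-1)Ja^3\big). \tag{15}
$$

We show that the first term on the right vanishes for small $\eta$. Write $A=A_J$, so that $\mathbb B_K\subset A\subset P$. The multiplier $Y_A=1_A+Y1_{P\setminus A}$ is bounded on $L^2(P)$, and $B_A=B-i\kappa\Gamma^*(Y_A-I)\Gamma$. Given $\psi\in L^2(P)$, put

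$$
\phi=r1_{P\setminus A}\psi,\qquad f=\psi-R\phi=G_A(0)\psi,\qquad E=-2i\kappa B^{-1}\Gamma^*\phi .
$$

Then $\Gamma E=\phi+\psi-f$ and $(Y_A-I)(\phi+\psi)=-2\phi$. Consequently

$$
B_AE=i\kappa\Gamma^*(Y_A-I)f,\qquad\psi=\tfrac12(I+Y_A)(\Gamma E+f).
$$

Theorem 1, applied with ports $A$, gives $\|\psi\|\le C\|f\|$. Hence $n_{A_J}(0,\eta^2)=0$ for small $\eta$.

For $d=1$, take $a=a_0$, so that $J$ is fixed, and take $\eta=(\log1/\delta)^{-1/(4J+2)}$. For small $\delta$, (14) holds and (15) gives $n(G,\delta)\le C\eta$.

For $d=2$, take $a=(\log\log1/\delta)^{-1/2}$ and $\eta=a^4$. For small $\delta$,

$$
(4J+2)\log(1/\eta)\le Ca^{-1}\log(1/a)\le\log\log(1/\delta),
$$

which implies (14). Then (15) gives $n(G,\delta)\le Ca^2$. ∎

A stronger bound holds on average in frequency. It is an analogue of Wegner's estimate [27].

**Theorem 3.** *Let $\varepsilon$ be independent of $\kappa$. Every $\kappa_0>0$ lies in an open interval $\mathcal I$, independent of $\varepsilon$, such that $\int_{\mathcal I}n(G,\delta)\,d\kappa\le C\delta$.*

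*Proof.* Keep $P$ fixed. By a Neumann series, $B^{-1}$ and $R$ are holomorphic and bounded in a disc $|\kappa-\kappa_0|<\rho$. For $\Im\kappa>0$, the eigenvalues of the normal matrix $Y$ are $w$ and $\varepsilon^\pm/w$, where $w=(\varepsilon^\pm-|\xi|^2/\kappa^2)^{1/2}$ lies in the first quadrant. So $r$ is a holomorphic contraction in the upper half-disc, and it is continuous up to the real axis.

For small $\rho$, (2) gives $\Im(\kappa\varepsilon)\ge c\,\Im\kappa$. Hence

$$
\Re\frac{b_P(E,E)}{-i\kappa}\ge\|\Gamma E\|^2+c\,\Im\kappa\,\|E\|_X^2 .
$$

Take $E=-2i\kappa B^{-1}\Gamma^*\phi$. Every element of $L^2(P)$ is the trace of a field of comparable $X$ norm, so $\|\phi\|\le C\|\Gamma^*\phi\|\le C\|E\|_X$. It follows that $\|R\|^2\le1-c\,\Im\kappa$.

Thus $G^{-1}$ has nonnegative real part and norm at most $C/\Im\kappa$. All singular values of $I+3\delta G^{-1}$ are at least one, so

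$$
f(\kappa)=\log\big|\det\big(I+3\delta G(\alpha)^{-1}\big)\big|
$$

is nonnegative and harmonic in the half-disc. Moreover $f(\kappa_0+i\rho/2)\le C\delta N(\alpha)$.

At a real point where $G(\alpha)$ has $\nu$ singular values at most $\delta$, the lower limit of $f$ is at least $\nu\log2$. A nonnegative harmonic function dominates the Poisson integral of its lower boundary limits. With $\mathcal I=(\kappa_0-\rho/2,\kappa_0+\rho/2)$, we get $\int_{\mathcal I}\nu\,d\kappa\le C\delta N(\alpha)$. Now integrate in $\alpha$. ∎

## 6 RCWA for Maxwell's Equations

### 6.1 Description of the RCWA

Divide $(-H,H)$ into slices of thickness at most $h\le1$. In each slice, let $\varepsilon_h$ be the value of $\varepsilon$ on the middle plane. Then $\varepsilon_h$ is admissible, and

$$
\|\varepsilon-\varepsilon_h\|_{\rm u}\le Ch .
$$

Indeed, $|\varepsilon-\varepsilon_h|\le\Lambda h$ outside the $h$-neighborhood of the interfaces.

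Let $\mathcal F$ be the projection onto horizontal frequencies in a set $\mathcal T\subset\mathbb R^d$. For the lattice $L\mathbb Z^d$, retaining $2M+1$ orders in each direction about $\alpha\in\mathcal Z$ corresponds to

$$
\mathcal T=\big[-\pi(2M+1)/L,\ \pi(2M+1)/L\big)^d .
$$

Choose sets $\mathcal T_j\supset\mathcal T$ with projections $\mathcal F_j$, for $j=1,2,3$. On the range of $\mathcal F$, multiplication by $\varepsilon$ is replaced by

$$
(\varepsilon'E)_j=\mathcal F\big(\mathcal F_j\varepsilon_h^{-1}\mathcal F_j\big)^{-1}E_j, \tag{16}
$$

where the inverse is taken on the range of $\mathcal F_j$.

The choice $\mathcal T_j=\mathbb R^d$ is Laurent's rule, used in [2,18]. Li's rules [15,16] are obtained when $\mathcal T_j$ truncates only $\xi_j$ for $j\le d$, and $\mathcal T_j=\mathbb R^d$ otherwise.

The RCWA solves $\operatorname{curl}\operatorname{curl}E=\kappa^2\varepsilon'E$ on the retained orders, with the exact radiation condition on those orders. As in [2], integration by parts shows that this is problem (4) on $\mathcal FX$, with $\varepsilon'$ in place of $\varepsilon$. We mark the corresponding objects by a prime.

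The inverse in (16) exists and is uniformly bounded, since $\Re(\bar\lambda/\varepsilon_h)\ge\Lambda^{-3}$. If $D=(\mathcal F_j\varepsilon_h^{-1}\mathcal F_j)^{-1}E_j$, then

$$
(D,E_j)=\int\varepsilon_h|D/\varepsilon_h|^2,\qquad\|E_j\|\le\|D/\varepsilon_h\| .
$$

Therefore

$$
\Im(\varepsilon'E,E)\ge0,\qquad\Re\,\lambda(\varepsilon'E,E)\ge\Lambda^{-1}\|E\|^2. \tag{17}
$$

### 6.2 Convergence of the Auxiliary Problem

Write $b_P=b^0-m$, where

$$
b^0(E,F)=(\operatorname{curl}E,\operatorname{curl}F)+\int_{\Xi\setminus P}|\beta|\,\hat E_s\overline{\hat F_s},
$$

$$
m(E,F)=\kappa^2(\varepsilon E,F)+\int_{\Xi\setminus P}\frac{k^2}{|\beta|}\,\hat E_p\overline{\hat F_p}+i\kappa\langle\Gamma E,\Gamma F\rangle .
$$

The subscripts denote the $s$ and $p$ components of the trace. The form $b^0$ vanishes if either argument is a gradient. Also $\Re\,\lambda m(E,E)\ge c\|E\|_{L^2}^2$. By (17), the same holds for the form $m'$ built from $\varepsilon'$.

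Every $E\in X$ has a decomposition

$$
E=\nabla v+w,\qquad\|v\|_{H^1}+\|w\|_{H^1}\le C\|E\|_X, \tag{18}
$$

which commutes with $\mathcal F$. To obtain it, extend $E$ by reflection and a cutoff in $z$, and take the Fourier transform in all variables. Let $\nabla v$ be the longitudinal part at frequencies of modulus greater than one.

**Lemma 7.** *Let $\varepsilon\in\mathcal E$ and $\|w\|_{H^1}+\|\phi\|\le1$, and suppose*

$$
b_P(Z,F)=m(w,F)+\langle\phi,\Gamma F\rangle\qquad\text{for all }F\in X .
$$

*Let $U$ be either $Z$ or $w$. If $|f|\le2\Lambda$ and $f=0$ for $|z|>H-\frac12$, then*

$$
\|fU\|_{L^2}\le C\|f\|_{\rm u}^\gamma. \tag{19}
$$

*If $\varepsilon_h$ is any admissible function with $\|\varepsilon-\varepsilon_h\|_{\rm u}\le\delta\le1$, and $\mathcal T\supset\{|\xi|\le1/\delta\}$, then*

$$
\|\varepsilon'\mathcal FU-\mathcal F\varepsilon U\|_{L^2}\le C\delta^\gamma. \tag{20}
$$

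*Proof.* By Theorem 1, $\|Z\|_X\le C$. Write $Z=\nabla v+\tilde w$ as in (18). Testing with compactly supported gradients gives

$$
\operatorname{div}(\varepsilon\nabla v)=-\operatorname{div}\big(\varepsilon(w+\tilde w)\big)\quad\text{in }\Omega .
$$

Meyers' estimate [17], which also holds for uniformly elliptic systems [9, Ch. V], provides $\vartheta\in(2,6]$ such that

$$
\|\nabla v\|_{L^\vartheta(\mathcal B)}\le C\big(\|\nabla v\|_{L^2(2\mathcal B)}+\|w+\tilde w\|_{L^\vartheta(2\mathcal B)}\big)
$$

for balls $\mathcal B$ of radius $1/4$ with $2\mathcal B\subset\Omega$. Apply the Sobolev and Hölder inequalities on each ball, and sum the squares over a cover. This proves (19).

Let a subscript $y$ denote horizontal translation by $y$, where $|y|\le1$. Then $\|\varepsilon_y-\varepsilon\|_{\rm u}\le C|y|$, and

$$
b_P(Z_y-Z,F)=\kappa^2\big((\varepsilon_y-\varepsilon)(Z_y+w_y),F\big)+m(w_y-w,F)+\langle\phi_y-\phi,\Gamma F\rangle .
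$$

The first term is bounded by $C|y|^\gamma\|F\|_X$, by (19). The second is bounded by $C|y|^{1/2}\|F\|_X$, since the traces of $w$ lie in $H^{1/2}$. The third is bounded by $C|y|\,\|F\|_X$. Theorem 1 and (19) now give

$$
\|U_y-U\|_{L^2}+\|(\varepsilon U)_y-\varepsilon U\|_{L^2}\le C|y|^\gamma .
$$

Averaging the square over $|y|\le\delta$ and using Plancherel's theorem, we find

$$
\|(I-\mathcal F)U\|_{L^2}+\|(I-\mathcal F)\varepsilon U\|_{L^2}\le C\delta^\gamma .
$$

Finally, the bounded operator $T_j=(\mathcal F_j\varepsilon_h^{-1}\mathcal F_j)^{-1}\mathcal F_j$ satisfies

$$
T_jU_j-\mathcal F_j\varepsilon_hU_j=T_j\varepsilon_h^{-1}(I-\mathcal F_j)\varepsilon_hU_j .
$$

The last two displays, together with (19) for $f=\varepsilon-\varepsilon_h$, prove (20). ∎

**Lemma 8.** *Let $\varepsilon$, $\varepsilon_h$ and $\mathcal T$ be as in Lemma 7, with $\delta\le\delta_0$. Then $B'$ is invertible on $\mathcal FX$, the operator $R'$ is a contraction, and $\|R-R'\|\le C\delta^\gamma$.*

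*Proof.* We use Schatz's duality argument [28]. Take $\delta_0$ so small that all port frequencies are retained. All norms of fields below are in $X$.

Let $E\in\mathcal FX$. The form $b^0+\lambda m'$ is coercive, so there is $W\in\mathcal FX$ with $\|W\|\le C\|B'E\|$ and $(b^0+\lambda m')(W,F)=b_P'(E,F)$ on $\mathcal FX$. Then $V=E-W$ satisfies

$$
b_P'(V,F)=(1+\lambda)\,m'(W,F)\qquad\text{for all }F\in\mathcal FX. \tag{21}
$$

Decompose $V=\nabla v+w$ by (18). Testing (21) with $\nabla v$ and with $V$ gives

$$
b^0(V,V)=m'\big(V+(1+\lambda)W,V\big)=m'\big(V+(1+\lambda)W,w\big).
$$

Hence

$$
\|V\|^2\le C|m'(V,w)|+C\|W\|\,\|V\|. \tag{22}
$$

Let $Z$ solve the adjoint problem $b_P(F,Z)=m(F,w)$ for all $F\in X$. Complex conjugation turns it into the problem of Lemma 7. Thus (20) holds for $Z$ and $w$ with the adjoints of $\varepsilon'$ and $\varepsilon$, and with an extra factor $\|V\|$ on the right. All terms of the forms other than the permittivity term commute with $\mathcal F$. Therefore

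$$
|m'(V,w)-m(V,w)|+|b_P(V,Z)-b_P'(V,\mathcal FZ)|\le C\delta^\gamma\|V\|^2 .
$$

Since $m(V,w)=b_P(V,Z)$, (21) gives

$$
|m'(V,w)|\le C\delta^\gamma\|V\|^2+C\|W\|\,\|V\| .
$$

For small $\delta$, (22) yields $\|V\|\le C\|W\|$, and so $\|E\|\le C\|B'E\|$. The adjoint of $B'$ is conjugate to an operator of the same kind, with the frequency sets reflected. Hence $B'$ is invertible. By (17), the inequality (9) holds for $b_P'$, so $R'$ is a contraction.

Finally, put $Z=B^{-1}\Gamma^*\phi$ and $Z'=(B')^{-1}\Gamma^*\phi$. Then

$$
b_P'(\mathcal FZ-Z',F)=-\kappa^2(\varepsilon'\mathcal FZ-\mathcal F\varepsilon Z,F)\qquad\text{for all }F\in\mathcal FX .
$$

By (20), $\|\Gamma(Z-Z')\|\le C\delta^\gamma\|\phi\|$. ∎

### 6.3 Convergence Uniformly in the Period

**Theorem 4.** *Let $\varepsilon\in\mathcal E$ and an admissible $\varepsilon_h$ be periodic with respect to the same lattice. Suppose that $\|\varepsilon-\varepsilon_h\|_{\rm u}\le\delta\le\delta_0$ and $\mathcal T\supset\{|\xi|\le1/\delta\}$. Then the scattering matrix $S'$ of the method (16) is well defined for almost every $\alpha$, and*

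$$
\|S_\varepsilon-S'\|_*^2\le C\Phi(\delta).
$$

*In particular, if $\varepsilon$ has period $L$ in each direction and $h+L/M\le\delta_0$, then the RCWA with Laurent's or Li's rules satisfies*

$$
\|S_\varepsilon-S^{h,M}\|_*^2\le C\,\Phi(h+L/M).
$$

*Remark 1.* With $\mathcal T=\mathbb R^d$, the theorem says that the exact scattering operator is a uniformly continuous function of the permittivity.

*Proof.* By Lemma 8, the proof of Lemma 3 applies to the discrete problem and gives $S'=S[R']$. Let $\gamma$ be the exponent of Lemma 8, and put $\sigma=\delta^{\gamma/4}$ and $\mu=\sigma^{1/4}$. For small $\delta$ we have $\|G-G'\|\le\mu/2$. Thus $n(G',\mu/2)\le n(G,\mu)$ by (5).

By (12), the two damped scattering operators differ in norm by at most $C\sigma^{-2}\delta^\gamma$, and their difference has $\operatorname{rk}\le C$. Apply Lemma 4 to both $R$ and $R'$. After decreasing $\gamma$, we obtain

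$$
\|S_\varepsilon-S'\|_*^2\le C\big(n(G,\delta^\gamma)+\delta^\gamma\big). \tag{23}
$$

Theorem 2 completes the proof, since $\Phi(\delta^\gamma)+\delta^\gamma\le C\Phi(\delta)$. ∎

## 7 The Locally Periodic Approximation

We first compare a grating with periodic structures that resemble it only on one tile.

**Theorem 5.** *Let $\varepsilon\in\mathcal E$ be $L\mathbb Z^d$-periodic. Divide a period into squares (intervals if $d=1$) of side $\ell$, and let $\{Q_j\}$ be any subfamily of them, with indicators $\chi_j$. For each $j$, let $\varepsilon_j\in\mathcal E$ be periodic with a fundamental cell of diameter at most $2\ell$. Suppose that*

$$
\|\chi_j(\varepsilon-\varepsilon_j)\|_{\rm u}\le\delta,\qquad 1/\ell\le\delta\le\delta_0 .
$$

*Then*

$$
\frac1{L^d}\sum_j\int_{Q_j}\int_{\mathbb R^d}|u_\varepsilon-u_{\varepsilon_j}|^2\,d\xi\,dx\le C\Phi(\delta).
$$

*Proof.* A subscript $j$ marks the operators for $\varepsilon_j$. We first estimate the difference of the damped problems. Define

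$$
\mathcal K_j=q\,G_{j,\sigma}^{-1}\,\Gamma B_j^{-1}:L^2(\Omega)^3\to\mathcal H,\qquad\text{so that }\|\mathcal K_j\|\le C/\sigma .
$$

Since

$$
R_j-R=-2i\kappa^3\,\Gamma B_j^{-1}(\varepsilon_j-\varepsilon)B^{-1}\Gamma^*,
$$

formula (12) gives

$$
\|\chi_j(S_j^\sigma-S^\sigma)\|_{HS}\le C\sigma^{-1}\|\chi_j\mathcal K_j(\varepsilon_j-\varepsilon)B^{-1}\Gamma^*\|_{HS}.
$$

Split $\varepsilon_j-\varepsilon$ into its parts over $Q_j$ and over the complement. By (6), $\|\chi_j\mathcal K_j\|_{HS}\le C\sigma^{-1}\ell^{d/2}$. By (19), $\|\chi_j(\varepsilon_j-\varepsilon)B^{-1}\Gamma^*\|\le C\delta^\gamma$. Hence

$$
\|\chi_j(S_j^\sigma-S^\sigma)\|_{HS}\le C\sigma^{-2}\delta^\gamma\ell^{d/2}+C\sigma^{-1}\|\chi_j\mathcal K_j(1-\chi_j)\|_{HS}. \tag{24}
$$

To bound the last term, we show that each of the operators $T=q,\ r1_P,\ R_j,\ \Gamma B_j^{-1}$ satisfies

$$
\|U_t^*TU_t-T\|_*^2\le C|t|\qquad\text{for real }|t|\le a_0. \tag{25}
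$$

The multipliers $q$ and $r1_P$ are bounded, compactly supported and of bounded variation, which gives (25) for them. By (10), $U_t^*R_jU_t-R_j(t)$ has $\operatorname{rk}\le C|t|$, and it is bounded. By holomorphy, $R_j(t)-R_j(0)$ has norm at most $C|t|$, and it has $\operatorname{rk}\le C$. This gives (25) for $R_j$. The same argument applies to $\Gamma B_j^{-1}$.

The product rule and the resolvent identity now give

$$
\|U_t^*\mathcal K_jU_t-\mathcal K_j\|_*^2\le C\sigma^{-4}|t| .
$$

The kernel of this difference is $(e^{-it\cdot(x-y)}-1)\mathcal K_j(x,y)$, where the dependence on $z$ is absorbed in the values of the kernel. Put $\rho=\ell^{1/2}$. For $|x-y|\ge\rho$, the average of $|e^{-it\cdot(x-y)}-1|^2$ over $|t|\le1/\rho$ is bounded below. So the periodic function

$$
x\mapsto\int_{|x-y|\ge\rho}|\mathcal K_j(x,y)|^2dy
$$

has mean at most $C\sigma^{-4}/\rho$.

Because its period cell has diameter at most $2\ell$, the integral over $Q_j$ of any such nonnegative periodic function is at most $C\ell^d$ times its mean. For points $x$ within distance $\rho$ of $\partial Q_j$, we use (6) instead. Altogether,

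$$
\|\chi_j\mathcal K_j(1-\chi_j)\|_{HS}^2\le C\sigma^{-4}\ell^d/\rho+C\sigma^{-2}\rho\,\ell^{d-1}\le C\sigma^{-4}\ell^{d-1/2}.
$$

Thus (24) yields

$$
\|\chi_j(S_j^\sigma-S^\sigma)\|_{HS}^2\le C\sigma^{-6}\delta^\gamma\ell^d .
$$

It remains to remove the damping. By periodicity,

$$
\sum_j\|\chi_j(S_\varepsilon-S^\sigma)\|_{HS}^2\le L^d\|S_\varepsilon-S^\sigma\|_*^2,\qquad\|\chi_j(S_{\varepsilon_j}-S_j^\sigma)\|_{HS}^2\le C\ell^d\|S_{\varepsilon_j}-S_j^\sigma\|_*^2 .
$$

Apply Lemma 4 with $\sigma=\delta^{\gamma/7}$ and $\mu=\sigma^{1/4}$. By (7), after decreasing $\gamma$, the quantity to be estimated is at most

$$
C\Big(n(G,\delta^\gamma)+(\ell/L)^d\sum_jn(G_j,\delta^\gamma)+\delta^\gamma\Big). \tag{26}
$$

The result follows from Theorem 2. ∎

Now consider a metasurface, and take its pitch as the unit of length. For $n\in\mathbb Z^d$, let $\mathcal C_n=n+[0,1)^d$. Let $\varepsilon_n$ be the $\mathbb Z^d$-periodic grating that agrees with $\varepsilon$ over $\mathcal C_n$. The LPA is

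$$
u^{\rm LPA}(x,\xi)=u_{\varepsilon_n}(x,\xi)\qquad\text{for }x\in\mathcal C_n .
$$

Periodization adds only planar interfaces. So the gratings $\varepsilon_n$ belong to $\mathcal E$ once $\Lambda$ is enlarged by a fixed factor.

**Theorem 6.** *Let $\varepsilon\in\mathcal E$ be $L\mathbb Z^d$-periodic, where $L$ is any positive integer. Let $e_1,\dots,e_d$ be the coordinate vectors, and suppose that*

$$
\frac1{L^d}\sum_{n\in\{0,\dots,L-1\}^d}\ \sum_{i=1}^d\|\varepsilon_{n+e_i}-\varepsilon_n\|_{L^1(\mathcal C_0\times(-H,H))}\le\delta\le\delta_0 .
$$

*Then*

$$
\frac1{L^d}\int_{[0,L)^d}\int_{\mathbb R^d}|u_\varepsilon-u^{\rm LPA}|^2\,d\xi\,dx\le C\Phi(\delta).
$$

*Remark 2.* Only the average variation enters. Abrupt changes, such as those at the zone boundaries of a metalens, are allowed if they affect a small fraction of the cells. The pitch need not be smaller than the wavelength.

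*Proof.* Put $\ell=\lceil\delta^{-1/8}\rceil$. Replacing $L$ by $\ell L$ changes neither average, so we may divide a period into tiles of side $\ell$. Call a tile good if its cells contribute at most $\delta^{1/2}$ to the double sum. There are at most $\delta^{1/2}L^d$ other tiles, and they cover a fraction at most $C\delta^{1/4}$ of the period. By (6), they contribute at most $C\delta^{1/4}$ to the error.

In each good tile $Q_j$, choose one cell $n_j$. For every cell $n$ of that tile,

$$
\|\varepsilon_n-\varepsilon_{n_j}\|_{\rm u}\le C\delta^{1/2},\qquad\text{and hence}\qquad\|\chi_j(\varepsilon-\varepsilon_{n_j})\|_{\rm u}\le C\delta^{1/2}.
$$

Theorem 5, with $\delta^{1/8}$ in place of $\delta$, compares $u_\varepsilon$ with $u_{\varepsilon_{n_j}}$ on the good tiles. Theorem 4, with $\mathcal T=\mathbb R^d$, gives

$$
\int_{\mathcal C_n}\int_{\mathbb R^d}|u_{\varepsilon_n}-u_{\varepsilon_{n_j}}|^2\,d\xi\,dx=(2\pi)^d\|S_{\varepsilon_n}-S_{\varepsilon_{n_j}}\|_*^2\le C\Phi(\delta).
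$$

Summing over the cells and using the triangle inequality completes the proof. ∎

If larger tiles are used, no slow variation is needed.

**Corollary 1.** *For every tolerance $\tau>0$ there are $\ell$, $h$ and $M$, depending only on $\tau,\kappa,H,\Lambda,\varepsilon^\pm$, with the following property. Let $\varepsilon\in\mathcal E$ be $L\mathbb Z^d$-periodic, with $L$ any multiple of $\ell$. Periodize each tile of side $\ell$, and apply the RCWA to it with parameters $h$ and $M$. The field $\tilde u$ assembled from these solutions satisfies*

$$
\frac1{L^d}\int_{[0,L)^d}\int_{\mathbb R^d}|u_\varepsilon-\tilde u|^2\,d\xi\,dx\le\tau .
$$

*For each incident plane wave, this requires $(L/\ell)^d$ independent problems of fixed size.*

*Proof.* Choose $\ell$ by Theorem 5, noting that $\chi_j(\varepsilon-\varepsilon_j)=0$. Then choose $h$ and $M$ by Theorem 4. ∎

**Corollary 2.** *Let the permittivities be independent of $\kappa$, and let $\mathcal I\subset(0,\infty)$ be a compact interval. After integration over $\kappa\in\mathcal I$, the estimates of Theorems 4, 5 and 6 hold with $\Phi(\delta)$ replaced by $\delta^\gamma$. The constants now depend on $\mathcal I$, but still not on the period.*

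*Proof.* Cover $\mathcal I$ by finitely many intervals from Theorem 3, and integrate (23) and (26). The proof of Theorem 6 uses only sums of these bounds and terms that are powers of $\delta$. ∎

## 8 Conclusion

We have shown that, at every frequency, a dielectric layer has few nearly trapped modes per unit area. This property can replace a stability estimate when the error is averaged over the incident plane waves. It yields convergence of the RCWA uniformly in the period. It also yields the locality on which the LPA and tiled simulation depend.

The results concern the outgoing field of a periodic structure whose period may be arbitrarily large. They do not control the near field. They also do not control the error at one prescribed angle, where narrow guided-mode resonances lead us to expect no uniform bound. The constants are not explicit, because Lemma 2 is proved by compactness. Cavities with exponentially large quality factors suggest that the uniform rate at a fixed frequency cannot be algebraic, but we have not proved this. We do not claim that the rates in (1) are optimal.
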